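\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\width}{\mathsf{w}}
\newcommand{\awidth}{\mathsf{a}}
\newcommand{\prop}{\mathsf{\Lambda}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\StateSpace}{\mathscr{S}}
\newcommand{\sa}[1]{\mathfrak{sa}\left(#1\right)}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Lqcms}{Leibniz quantum compact metric space}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rcp}{rcp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
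\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[AF Algebras, Metric Dimension and the Propinquity]{AF Algebras, Metric Dimension and the Dual Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a unital separable C*-algebra is AF if and only if it carries a Leibniz Lip-norm of metric dimension zero. There is in fact a universal gap: every {\Lqcms} of lower metric dimension less than $1/63$ has an AF C*-algebra. We deduce an analogue of Liouville's inequality for the dual Gromov-Hausdorff propinquity. If the C*-algebra of a {\Lqcms} is not AF, then there is $c>0$ such that the distance from this space to any space whose C*-algebra has finite dimension $n$ is at least $cn^{-64}$. In particular, a generic limit of finite dimensional spaces is AF. We also characterize AF algebras by the growth of Voiculescu's completely positive approximation rank. The metric results assume neither nuclearity, nor any condition on traces or K-theory, nor the Universal Coefficient Theorem.
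\end{abstract}

\maketitle

\section{Introduction}

Finite dimensional approximation has been a central concern of noncommutative metric geometry ever since Rieffel, building on Connes' work \cite{Connes89}, introduced the quantum Gromov-Hausdorff distance \cite{Rieffel00}. Matrix algebras converge to the sphere \cite{Rieffel01} and to the quantum tori \cite{Latremoliere05}, although none of these limits is an AF algebra. Latr\'emoli\`ere's propinquities \cite{Latremoliere13,Latremoliere13c,Latremoliere14} were designed so that such approximations would respect the multiplication, through the Leibniz inequality, and could thus be used to study C*-algebras. This raises a basic question: what does the quality of the finite dimensional approximations of a quantum metric space say about its C*-algebra?

For ordinary spaces, the model answer is Szpilrajn's theorem \cite{Szpilrajn37}, which bounds the covering dimension by the Hausdorff dimension. Its first case implies that a compact metric space $X$ with very efficient finite approximations is totally disconnected, that is, $C(X)$ is AF. The proof of this case is short: if $X$ is covered by $n$ balls of radius $\delta$, then merging those which meet partitions $X$ into clopen sets of diameter at most $2n\delta$.

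The purpose of this paper is to prove the noncommutative form of this statement. The appropriate notion of dimension is due to Kerr \cite{Kerr03}. It measures how well the unit ball of a Lip-norm can be approximated by finite dimensional \emph{linear subspaces}, with no positivity or multiplicativity requirement, and it equals the upper box dimension for ordinary spaces. We show that if this dimension is less than $1/63$, even along a single sequence of scales, then the C*-algebra is AF. More precisely, if the ball is within $w$ of a subspace of dimension $n$, then it is within $550n^6w^{1/14}$ of a C*-subalgebra of dimension at most $n^2$. For the propinquity, this means that only AF algebras can be approximated by finite dimensional spaces faster than every power of the dimension.

Earlier work goes in the opposite direction, from the algebra to the metric. Kerr computed the dimension of certain metrics on UHF algebras and quantum tori \cite{Kerr03}, and further computations appear in \cite{Chattopadhyay26}. Aguilar and Latr\'emoli\`ere \cite{Aguilar15} constructed quantum metrics on AF algebras with a faithful trace, for which the finite dimensional stages converge in the propinquity. Aguilar \cite{Aguilar16} then used a theorem of Rieffel \cite{Rieffel11} to obtain Leibniz Lip-norms on all unital AF algebras. His construction gives the easy half of our characterization.

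Recognizing AF algebras abstractly is itself an old problem, raised by Effros \cite{Effros82}. They are the separable C*-algebras of completely positive rank zero \cite{Winter03}, or of nuclear dimension zero \cite{Winter10}, but these conditions already require the approximating maps to preserve orthogonality. Criteria which come from classification theory, such as those derived from \cite{Lin04}, require knowledge of the K-theory and the Universal Coefficient Theorem. Our criterion involves only the Leibniz inequality and the size of a compact set in a Banach space.

The difficulty is to find a substitute for merging balls. Kitaev \cite{Kitaev24} proved that finite dimensional approximate C*-algebras are close to genuine ones, with constants independent of the dimension. However, a subspace which approximates a Lipschitz ball need not be approximately closed under products, since its unit vectors may be far from all elements of moderate Lip-norm. Alekseev, Liu and Thom \cite{Alekseev26} reconstruct subalgebras from approximate commutants in the normalized Hilbert-Schmidt norm, assuming a spectral gap. No gap is given to us, so we must create one. For a single Hermitian matrix it suffices to group nearby eigenvalues, as in \cite{Pearcy79}. For several matrices, grouping and compressing repeatedly multiplies the error at each step.

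We use instead the gradient flow of a convex function of a tuple $\rho$ of Hermitian matrices, namely the trace norm of the map $K\mapsto([K,\rho_j])_j$. For one matrix, this function is the sum of the distances between eigenvalues, a penalty familiar from convex clustering \cite{Hocking11}. Convexity and unitary invariance ensure that no commutator grows along the flow. An estimate of the Hessian shows that the small singular values reach zero at a definite speed. Stopping at a suitable time gives the gap, at a cost polynomial in the size of the matrices.

Our exponents are surely not optimal. The circle shows that the true threshold for the dimension is at most $1$, and we do not know whether it equals $1$.

We first introduce the widths of a Lipschitz ball, compare them with the propinquity, and turn a good linear approximation into an approximate intertwiner with a tuple of matrices. This is a F{\o}lner type argument, in the spirit of the theorem of Kirchberg and Vaillant \cite{Kirchberg92} that subexponential growth implies nuclearity. We then construct the spectral gap and use it to pass from approximate intertwiners to subalgebras. The last section contains our main theorems.

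\section{Widths of Lipschitz Balls}

We work in the framework of \cite{Latremoliere14}, which we recall in order to fix our notation. The self-adjoint part and the state space of a unital C*-algebra $\A$ are denoted by $\sa{\A}$ and $\StateSpace(\A)$. Unital subalgebras contain the unit of the ambient algebra, and complex inner products are linear in their second variable.

\begin{definition}
A \emph{Leibniz Lip-norm} on a unital C*-algebra $\A$ is a lower semi-continuous seminorm $\Lip:\sa{\A}\to[0,\infty]$, finite on a dense subspace, such that:
\begin{enumerate}
\item $\Lip(a)=0$ if and only if $a\in\R1$,
\item the metric $\mathsf{mk}_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ induces the weak* topology on $\StateSpace(\A)$,
\item whenever $\Lip(a)$ and $\Lip(b)$ are finite, we have:
\begin{equation*}
\max\left\{\Lip(a\circ b),\Lip(\{a,b\})\right\}\leq\|a\|\Lip(b)+\|b\|\Lip(a),
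\end{equation*}
where $a\circ b=\frac{ab+ba}{2}$ and $\{a,b\}=\frac{ab-ba}{2i}$.
\end{enumerate}
The pair $(\A,\Lip)$ is then a \emph{\Lqcms}. We call it finite dimensional when $\A$ is finite dimensional as a vector space.
\end{definition}

By Rieffel's criterion \cite{Rieffel98}, in the presence of (1), Condition (2) holds if and only if the image of $\{a:\Lip(a)\leq1\}$ in $\sa{\A}/\R1$ is totally bounded. In particular, $\A$ is separable.

\begin{definition}[\cite{Latremoliere14}]
A \emph{tunnel} between $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ consists of a {\Lqcms} $(\D,\Lip_\D)$ and *-epimorphisms $\pi_\A$ and $\pi_\B$ from $\D$ onto $\A$ and $\B$, for which the quotient seminorms of $\Lip_\D$ are $\Lip_\A$ and $\Lip_\B$. Its \emph{extent} is the larger of the Hausdorff distances, for $\mathsf{mk}_{\Lip_\D}$, from $\StateSpace(\D)$ to $\pi_\A^\ast(\StateSpace(\A))$ and to $\pi_\B^\ast(\StateSpace(\B))$. The \emph{dual propinquity} $\prop((\A,\Lip_\A),(\B,\Lip_\B))$ is the infimum of the extents of all such tunnels.
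\end{definition}

It is proved in \cite{Latremoliere14} that $\prop$ is a complete metric on the isometric isomorphism classes of {\Lqcms s}. We shall compare it with two ways of approximating a space from within its own C*-algebra.

\begin{definition}
The \emph{Lipschitz ball} of a {\Lqcms} $(\A,\Lip)$ is the compact set:
\begin{equation*}
\Ball=\{a\in\sa{\A}:\|a\|\leq1,\ \Lip(a)\leq1\}.
\end{equation*}
For $n\geq1$, its \emph{linear width} and its \emph{algebraic width} are:
\begin{equation*}
\width_n=\inf_W\sup_{a\in\Ball}\dist(a,W)\quad\text{and}\quad\awidth_n=\inf_\F\sup_{a\in\Ball}\dist(a,\F),
\end{equation*}
where $W$ ranges over the complex subspaces of $\A$, and $\F$ over the unital C*-subalgebras of $\A$, of dimension at most $n$.
\end{definition}

Clearly $\width_n\leq\awidth_n$, and $\width_n$ always tends to $0$. Bratteli's local criterion \cite[Theorem 2.2]{Bratteli72} states that a unital separable C*-algebra is AF if and only if each of its finite subsets is arbitrarily close to finite dimensional C*-subalgebras. It suffices to check this on the finite subsets of a generating set. Thus $\awidth_n$ tends to $0$ exactly when $\A$ is AF.

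\begin{definition}[\cite{Kerr03}]
Let $D(\delta)=\min\{n\geq1:\width_n<\delta\}$. The \emph{metric dimension} and the \emph{lower metric dimension} of $(\A,\Lip)$ are, respectively:
\begin{equation*}
\limsup_{\delta\to0}\frac{\log D(\delta)}{\log(1/\delta)}\quad\text{and}\quad\liminf_{\delta\to0}\frac{\log D(\delta)}{\log(1/\delta)}.
\end{equation*}
\end{definition}

Kerr considers the first quantity, for the unit ball of an adjoint-invariant extension of $\Lip$ to $\A$. That ball contains $\Ball$ and is contained in $\C1+R\Ball+iR\Ball$ for some $R>0$, so his definition gives the same number.

\begin{lemma}\label{basis-lemma}
Let $S\neq\{0\}$ be a nonempty bounded subset of a real or complex normed space of dimension at most $n$. There exist $z_1,\ldots,z_m\in S$, with $m\leq n$, such that each element of $S$ has the form $\sum_jc_jz_j$ with $|c_j|\leq2$.
\end{lemma}

\begin{proof}
Among the bases of the span of $S$ drawn from $S$, choose one whose determinant, relative to a fixed basis, has modulus at least half the supremum. Cramer's rule gives the bound.
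\end{proof}

\begin{proposition}\label{width-prop}
If $(\A,\Lip)$ and $(\B,\Lip_\B)$ are {\Lqcms s} and $\dim\B=n<\infty$, then the linear width of $(\A,\Lip)$ satisfies:
\begin{equation*}
\width_n\leq6n\,\prop((\A,\Lip),(\B,\Lip_\B)).
\end{equation*}
\end{proposition}

\begin{proof}
Let $(\D,\Lip_\D,\pi_\A,\pi_\B)$ be a tunnel of extent $\chi$. Evaluating on states, we find for all $d\in\sa{\D}$ of finite Lip-norm:
\begin{equation}\label{extent-eq}
\|d\|\leq\min\{\|\pi_\A(d)\|,\|\pi_\B(d)\|\}+\chi\Lip_\D(d).
\end{equation}
For each $a\in\Ball$, choose $d_a\in\sa{\D}$ with $\pi_\A(d_a)=a$ and $\Lip_\D(d_a)\leq2$, taking $d_1=1$. The elements $\pi_\B(d_a)$ form a bounded subset of $\sa{\B}$ by (\ref{extent-eq}). Lemma (\ref{basis-lemma}) gives $a_1,\ldots,a_m\in\Ball$, with $m\leq n$, such that for each $a\in\Ball$ there are $c_j\in[-2,2]$ for which $d=d_a-\sum_jc_jd_{a_j}$ lies in the kernel of $\pi_\B$. Hence:
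\begin{equation*}
\Big\|a-\sum_jc_ja_j\Big\|\leq\|d\|\leq\chi\Lip_\D(d)\leq(2+4n)\chi\leq6n\chi.\qedhere
\end{equation*}
\end{proof}

The Leibniz inequality enters our estimates only through the following lemma.

\begin{lemma}\label{word-lemma}
Let $(\A,\Lip)$ be a {\Lqcms} and let $k$ be a power of $2$. If $u$ is a product of $k$ unitaries of the form $e^{iv}$ with $v\in\frac12\Ball$, then $u\in k^3\Ball+ik^3\Ball$.
\end{lemma}

\begin{proof}
Set $\widetilde\Lip(a+ib)=\max\{\Lip(a),\Lip(b)\}$ for $a,b\in\sa{\A}$. For self-adjoint $a,b,c,d$, the real and imaginary parts of $(a+ib)(c+id)$ are:
\begin{equation*}
a\circ c-b\circ d-\{a,d\}-\{b,c\}\quad\text{and}\quad a\circ d+b\circ c+\{a,c\}-\{b,d\}.
\end{equation*}
Thus $\widetilde\Lip(zz')\leq4(\widetilde\Lip(z)+\widetilde\Lip(z'))$ for all contractions $z,z'$. If $v\in\frac12\Ball$, then $\Lip(v^p)\leq p2^{-p}$ by induction on $p$. Power series and lower semi-continuity give $\widetilde\Lip(e^{iv})\leq\frac12e^{1/2}\leq1$. Splitting products into halves, we conclude that $\widetilde\Lip(u)\leq8^{\log_2k}=k^3$.
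\end{proof}

Small widths therefore confine long products of unitaries near a subspace of small dimension. The main result of this section extracts matrices from this information. We write $M_{n,1}(\A)$ for the columns of height $n$ over $\A$, and we call a column $x$ an \emph{isometry} when $x^\ast x=1$.

\begin{proposition}\label{intertwiner-prop}
Let $\A$ be a unital C*-algebra, let $v_1,\ldots,v_m\in\sa{\A}$ have norm at most $\frac12$, and let $W\subseteq\A$ be a subspace of dimension $n\geq1$. Suppose that $k\geq1$, that $\delta\leq\frac{1}{4\sqrt n}$, and that every product of $k$ factors from $\{e^{\pm iv_j}:1\leq j\leq m\}$ is within $\delta$ of $W$. Then there exist Hermitian contractions $\rho_1,\ldots,\rho_m\in M_n$ and an isometry $x\in M_{n,1}(\A)$ such that, for all $j$:
\begin{equation*}
\|\rho_jx-xv_j\|\leq4n^{3/2}\left(\sqrt{2m/k}+\delta\right).
\end{equation*}
\end{proposition}

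\begin{proof}
We first choose a state which detects the norm on $W$, by the determinant argument of Kiefer and Wolfowitz \cite{Kiefer60}. Fix a basis of $W$, and let $\varphi\in\StateSpace(\A)$ maximize the Gram determinant of the form $(z,z')\mapsto\varphi(z^\ast z')$ on $W$. The maximum is positive: the null spaces of these forms have trivial intersection, so some finite average of states gives a definite form.

Let $f_1,\ldots,f_n$ be an orthonormal basis of $W$ for $\varphi$. For any state $\omega$ and any $t\in[0,1]$, maximality gives $\det\left((1-t)1+t[\omega(f_a^\ast f_b)]_{a,b}\right)\leq1$. Differentiating at $t=0$ yields $\sum_a\omega(f_a^\ast f_a)\leq n$. Therefore $\sum_af_a^\ast f_a\leq n1$. By Bessel's inequality, the projection:
\begin{equation*}
\Pi:z\in\A\longmapsto\sum_a\varphi(f_a^\ast z)f_a\in W
\end{equation*}
has norm at most $\sqrt n$. Let $(\mathscr H,\xi)$ be the GNS space and cyclic vector of $\varphi$. Each of our products $u$ satisfies:
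\begin{equation}\label{projection-eq}
\|u-\Pi(u)\|\leq(1+\sqrt n)\delta\leq\tfrac12\quad\text{and}\quad\|(u-\Pi(u))\xi\|\leq\delta.
\end{equation}

Let $\Av$ denote the average over all $(2m)^k$ choices of the factors of $u$. We define a column $y\in M_{n,1}(\A)$ and matrices $\rho_j$ by:
\begin{equation*}
y_a=\Av\left[\varphi(f_a^\ast u)u^\ast\right]\quad\text{and}\quad(\rho_j)_{ab}=\varphi(f_a^\ast v_jf_b).
\end{equation*}
Each $\rho_j$ is a compression of $v_j$, hence a Hermitian contraction. The row $f=(f_1,\ldots,f_n)$ has norm at most $n$, and $fy=\Av[\Pi(u)u^\ast]$ is within $\frac12$ of $1$. Consequently:
\begin{equation}\label{lower-eq}
y^\ast y\geq n^{-2}(fy)^\ast(fy)\geq(2n)^{-2}.
\end{equation}

We now estimate $\rho_jy-yv_j$. Since $(\rho_jy)_a=\Av[\varphi(f_a^\ast v_j\Pi(u))u^\ast]$, it follows from (\ref{projection-eq}) that the $a$-th entry of $\rho_jy-yv_j$ is within $\delta$ of:
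\begin{equation*}
e_{a,j}=\Av\left[\varphi(f_a^\ast v_ju)u^\ast-\varphi(f_a^\ast u)u^\ast v_j\right].
\end{equation*}
Represent $\A$ faithfully and unitally on a Hilbert space $\mathscr K$, and let $\zeta,\zeta'\in\mathscr K$ be unit vectors. Let $S_0=\inner{\zeta}{\cdot}\xi$ and $S=\Av[uS_0u^\ast]$, which are Hilbert-Schmidt operators from $\mathscr K$ to $\mathscr H$. Then:
\begin{equation*}
\inner{\zeta}{e_{a,j}\zeta'}=\inner{f_a\xi}{(v_jS-Sv_j)\zeta'}.
\end{equation*}
The maps $\partial_j:T\mapsto v_jT-Tv_j$ are self-adjoint contractions on the space of Hilbert-Schmidt operators, and $S=M^kS_0$ for $M=\frac1m\sum_j\cos\partial_j$. We have $0\leq M\leq1$ and $\partial_j^2\leq3(1-\cos\partial_j)\leq3m(1-M)$. Thus:
\begin{equation*}
\|\partial_jS\|_2^2\leq3m\sup_{0\leq t\leq1}t^{2k}(1-t)\leq\frac{2m}{k}.
\end{equation*}
Hence $\|e_{a,j}\|\leq\sqrt{2m/k}$, and the column $r_j=\rho_jy-yv_j$ has norm at most $\gamma_0=\sqrt n\,(\sqrt{2m/k}+\delta)$.

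It remains to normalize $y$. Let $|y|=(y^\ast y)^{1/2}$ and $x=y|y|^{-1}$. By (\ref{lower-eq}), the column $(1-xx^\ast)\rho_jx=(1-xx^\ast)r_j|y|^{-1}$ has norm at most $2n\gamma_0$. The element $b_j=x^\ast\rho_jx-v_j$ satisfies $b_j|y|+|y|b_j=x^\ast r_j+r_j^\ast x$, so that:
\begin{equation*}
b_j=\int_0^\infty e^{-t|y|}(x^\ast r_j+r_j^\ast x)e^{-t|y|}\,dt\quad\text{and}\quad\|b_j\|\leq2n\gamma_0.
\end{equation*}
Since $\rho_jx-xv_j=(1-xx^\ast)\rho_jx+xb_j$, the proposition follows.
\end{proof}

The projection $xx^\ast$ almost commutes with the matrices $\rho_j$. It need not almost commute with the unit ball of the algebra they generate, which is what we need in order to build a subalgebra of $\A$. We obtain this property in the next section by perturbing the matrices.

\section{Spectral Gaps for Tuples of Matrices}

\begin{notation}
Let $\h$ be the real Hilbert space of Hermitian $N\times N$ matrices, with the inner product $\Tr(KK')$ given by the unnormalized trace. We write $\|\cdot\|_2$ for the norms of $\h$ and of the orthogonal sum $\h^m$. The operation $K\cdot K'=i(KK'-K'K)$ is a Lie bracket on $\h$, and each map $K'\mapsto K\cdot K'$ is skew-adjoint. For $\rho\in\h^m$, we set $K\cdot\rho=(K\cdot\rho_j)_j$ and:
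\begin{equation*}
d_\rho:K\in\h\longmapsto K\cdot\rho\in\h^m,\qquad\Delta_\rho=d_\rho^\ast d_\rho.
\end{equation*}
Thus $d_\rho^\ast(X)=\sum_j\rho_j\cdot X_j$, and the kernel of $\Delta_\rho$ is the Hermitian part of the commutant of $\rho$.
\end{notation}

We need two properties of the eigenvectors of $\Delta_\rho$.

\begin{lemma}\label{eigenvector-lemma}
If $\Delta_\rho K=\sigma^2K$ and $\|K\|_2=1$, then:
\begin{equation*}
d_\rho^\ast\big(K\cdot(K\cdot\rho)\big)=0\quad\text{and}\quad\|K\cdot(K\cdot\rho)\|_2^2\geq\frac{\sigma^2}{8N^3}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $X=K\cdot\rho$. By the Jacobi identity:
\begin{equation*}
\sum_j\rho_j\cdot(K\cdot X_j)=-\sum_jX_j\cdot X_j+K\cdot\Delta_\rho K=0.
\end{equation*}

For the inequality, we diagonalize $K$, with eigenvalues $\kappa_1,\ldots,\kappa_N$, and we set $\mu_{ab}=2\sum_j|(\rho_j)_{ab}|^2$. Then:
\begin{equation*}
\sigma^2=\sum_{\kappa_a<\kappa_b}\mu_{ab}(\kappa_b-\kappa_a)^2\quad\text{and}\quad\|K\cdot X\|_2^2=\sum_{\kappa_a<\kappa_b}\mu_{ab}(\kappa_b-\kappa_a)^4.
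\end{equation*}
For $t\in\R$, let $q_t$ be the spectral projection of $K$ for $(t,\infty)$. Pairing the eigenvalue equation with $q_t$ gives:
\begin{equation}\label{flux-eq}
\sum_{\kappa_a\leq t<\kappa_b}\mu_{ab}(\kappa_b-\kappa_a)=\inner{K\cdot\rho}{q_t\cdot\rho}=\sigma^2\Tr(Kq_t)\leq\sigma^2\sqrt N.
\end{equation}
Let $\ell=\frac12N^{-3/2}$. The set $I=\bigcup_a[\kappa_a,\kappa_a+\ell)$ has measure at most $N\ell$, and it contains $[\kappa_a,\kappa_b)$ whenever $0<\kappa_b-\kappa_a\leq\ell$. Integrating (\ref{flux-eq}) over $I$, we obtain:
\begin{equation*}
\sum_{0<\kappa_b-\kappa_a\leq\ell}\mu_{ab}(\kappa_b-\kappa_a)^2\leq\sigma^2N^{3/2}\ell=\frac{\sigma^2}{2}.
\end{equation*}
The pairs with $\kappa_b-\kappa_a>\ell$ therefore account for at least half of $\sigma^2$. Hence $\|K\cdot X\|_2^2\geq\ell^2\sigma^2/2$, as claimed.
\end{proof}

\begin{proposition}\label{gap-prop}
Let $\rho\in\h^m$ and $\eta>0$. There exists $\rho'\in\h^m$ with $\|\rho-\rho'\|_2\leq17N^{13/2}\eta$ such that, if $\E$ is the trace preserving conditional expectation from $M_N$ onto the commutant of $\rho'$, then:
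\begin{equation}\label{gap-eq}
\eta^2\|K-\E(K)\|_2^2\leq\sum_j\|[K,\rho_j]\|_2^2\quad\text{for all }K\in M_N.
\end{equation}
\end{proposition}

Note that the right-hand side of (\ref{gap-eq}) involves the original tuple $\rho$.

\begin{proof}
Fix $\varepsilon>0$. For $\tau\in\h^m$, let $Z_\tau:\h\to\h^m\oplus\h$ be the map $K\mapsto(d_\tau K,\varepsilon K)$, and let:
\begin{equation*}
\Psi(\tau)=\Tr_\h\left((\Delta_\tau+\varepsilon^2)^{1/2}\right)=\|Z_\tau\|_1,
\end{equation*}
where $\|\cdot\|_1$ is the trace norm. The function $\Psi$ is real analytic and invariant under simultaneous unitary conjugation. It is convex since $Z_\tau$ is an affine function of $\tau$. For $X\in\h^m$, the operator $d_X$ has rank at most $N^2$ and squared Hilbert-Schmidt norm $\sum_j\left(2N\Tr(X_j^2)-2(\Tr X_j)^2\right)$. Thus $\|d_X\|_1\leq\sqrt2N^{3/2}\|X\|_2$, and so:
\begin{equation}\label{speed-eq}
\|\nabla\Psi\|_2\leq\sqrt2N^{3/2}.
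\end{equation}
The equation $\dot\tau=-\nabla\Psi(\tau)$, with $\tau(0)=\rho$, therefore has a real analytic solution defined for all times.

Fix $K\in\h$. Differentiating the identity $\nabla\Psi(e^{isK}\tau e^{-isK})=e^{isK}\nabla\Psi(\tau)e^{-isK}$ at $s=0$ shows that the Hessian of $\Psi$ at $\tau$ maps $K\cdot\tau$ to $K\cdot\nabla\Psi(\tau)$. Along the flow, we thus have:
\begin{equation}\label{monotone-eq}
\frac{d}{dt}\|K\cdot\tau\|_2^2=-2\Psi''(\tau)[K\cdot\tau,K\cdot\tau]\leq0.
\end{equation}

We now bound this Hessian from below when $K$ is a unit eigenvector of $\Delta_\tau$, with eigenvalue $\sigma^2$ and $\sigma\geq0$. Write $X=K\cdot\tau$, $Z=Z_\tau$ and $Z_{\tau+sX}=Z+sY$, and set $\nu=\sqrt{\sigma^2+\varepsilon^2}$. By Lemma (\ref{eigenvector-lemma}), the vector $YK=(K\cdot X,0)$ is orthogonal to the range of $Z$. The isometry $U=Z(Z^\ast Z)^{-1/2}$ satisfies $ZK=\nu UK$. Let $U_s$ agree with $U$ on the orthogonal complement of $K$, and let it send $K$ to the unit vector in the direction of $ZK+sYK$. Then $U_s$ is again an isometry, and therefore:
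\begin{equation*}
\begin{split}
\Psi(\tau+sX)&\geq\Tr_\h\big(U_s^\ast(Z+sY)\big)\\
&=\Psi(\tau)+s\Tr_\h(U^\ast Y)+\sqrt{\nu^2+s^2\|YK\|^2}-\nu.
\end{split}
\end{equation*}
Both sides are smooth functions of $s\in\R$, and they agree at $s=0$. Comparing their second derivatives there and using Lemma (\ref{eigenvector-lemma}) again, we get:
\begin{equation}\label{hessian-eq}
\Psi''(\tau)[X,X]\geq\frac{\|K\cdot X\|_2^2}{\nu}\geq\frac{\sigma^2}{8N^3\sqrt{\sigma^2+\varepsilon^2}}.
\end{equation}

By Rellich's theorem \cite[Chapter II, \S6]{Kato}, the eigenvalues of the analytic self-adjoint family $\Delta_{\tau(t)}$ can be listed as analytic functions $\sigma(t)^2$, and the derivative of each is $\langle K,\dot\Delta K\rangle$ for some corresponding unit eigenvector $K$. By (\ref{monotone-eq}), each $\sigma(t)\geq0$ is nonincreasing. By (\ref{hessian-eq}), as long as $\sigma\geq\varepsilon$, we have:
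\begin{equation*}
\dot\sigma\leq-\frac{\sigma}{8N^3\sqrt{\sigma^2+\varepsilon^2}}\leq-c,\quad\text{where }c=\frac{1}{12N^3}.
\end{equation*}
Hence, for $0\leq t_0\leq t$:
\begin{equation}\label{decay-eq}
\sigma(t)\leq\max\{\varepsilon,\sigma(t_0)-c(t-t_0)\}.
\end{equation}
The right-hand side is a nondecreasing function of $\sigma(t_0)$. So (\ref{decay-eq}) also holds for each of the ordered singular values $\sigma_1(t)\leq\cdots\leq\sigma_{N^2}(t)$ of $d_{\tau(t)}$.

Let $T=N^2\eta/c$. By (\ref{speed-eq}) and the Arzel\`a-Ascoli theorem, the paths $\tau$ converge uniformly on $[0,T]$ along some sequence $\varepsilon\to0$. We keep the same notation for the limit path. It is $\sqrt2N^{3/2}$-Lipschitz, it satisfies $\Delta_{\tau(t)}\leq\Delta_\rho$ by (\ref{monotone-eq}), and its ordered singular values satisfy (\ref{decay-eq}) with $\varepsilon=0$.

For each $l$, the set of times at which $0<\sigma_l(t)<\eta$ thus has diameter at most $\eta/c$. It is empty for $l=1$, since the identity matrix commutes with every tuple. These sets have total measure less than $T$, so some $t\in[0,T]$ lies in none of them. Let $\rho'=\tau(t)$. Then:
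\begin{equation*}
\|\rho-\rho'\|_2\leq\sqrt2N^{3/2}\cdot12N^5\eta\leq17N^{13/2}\eta.
\end{equation*}
All nonzero eigenvalues of $\Delta_{\rho'}$ are at least $\eta^2$, and $\E$ restricts on $\h$ to the orthogonal projection onto the kernel of $\Delta_{\rho'}$. Hence $\eta^2(1-\E)\leq\Delta_{\rho'}\leq\Delta_\rho$. This is (\ref{gap-eq}) for Hermitian $K$. The general case follows by adding the inequalities for the real and imaginary parts of $K$.
\end{proof}

We can now pass from approximate intertwiners to subalgebras. In the following statement, $M_N$ is identified with $M_N\otimes1$ in $M_N\otimes M_r(\A)=M_{Nr}(\A)$.

\begin{theorem}\label{subalgebra-thm}
Let $v_1,\ldots,v_m$ be self-adjoint contractions in a unital C*-algebra $\A$, and let $\gamma>0$. Suppose that there exist Hermitian contractions $\rho_1,\ldots,\rho_m\in M_N$ and, for some $r\geq1$, an isometry $x\in M_{Nr,1}(\A)$, with $\|\rho_jx-xv_j\|\leq\gamma$ for all $j$. Then $\A$ has a unital C*-subalgebra $\F$ of dimension at most $N^2$ such that:
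\begin{equation*}
\max_j\dist(v_j,\F)\leq34\left(N^{15/2}m^{1/2}\gamma\right)^{1/2}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $s=(N^{15/2}m^{1/2}\gamma)^{1/2}$. If $s\geq\frac18$ we may take $\F=\C1$, so we assume $s<\frac18$. In particular, $\gamma\leq s$. Let $\rho'$ and $\E$ be given by Proposition (\ref{gap-prop}) for $\eta=sN^{-13/2}$, so that $\|\rho_j-\rho'_j\|\leq17s$ for all $j$. The projection $P=xx^\ast$ satisfies:
\begin{equation*}
\|[\rho_j,P]\|=\|(\rho_jx-xv_j)x^\ast-x(\rho_jx-xv_j)^\ast\|\leq2\gamma.
\end{equation*}

Represent $M_r(\A)$ faithfully on a Hilbert space $\mathscr K$. For $T=[T_{ab}]\in M_N\otimes M_r(\A)$ and a unit vector $\zeta\in\mathscr K$, let $|T|_\zeta^2=\sum_{a,b}\|T_{ab}\zeta\|^2$. Considering the $N$ columns of $T$, we see that:
\begin{equation*}
|T|_\zeta\leq\sqrt N\|T\|\quad\text{and}\quad\|T\|\leq\sqrt N\sup_{\|\zeta\|=1}|T|_\zeta.
\end{equation*}
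Let $P'=(\E\otimes\mathrm{id})(P)$. We apply (\ref{gap-eq}) to the scalar matrices $[\inner{\zeta'}{P_{ab}\zeta}]_{a,b}$ and sum over $\zeta'$ in an orthonormal basis of $\mathscr K$. This gives:
\begin{equation*}
\eta^2|P-P'|_\zeta^2\leq\sum_j\big|[P,\rho_j]\big|_\zeta^2\leq4mN\gamma^2.
\end{equation*}
Therefore $\|P-P'\|\leq2N\sqrt m\,\gamma/\eta=2s<\frac14$.

The element $P'$ is self-adjoint, commutes with each $\rho'_j$, and has its spectrum within $2s$ of $\{0,1\}$. Its spectral projection $Q$ for $(\frac12,\infty)$ thus lies in $M_{Nr}(\A)$, commutes with each $\rho'_j$, and satisfies $\|P-Q\|\leq4s<1$. By the standard lemma on close projections \cite[Lemma 6.2.1]{Murphy}, there is a unitary $V\in M_{Nr}(\A)$ with $VPV^\ast=Q$ and $\|V-1\|\leq\sqrt2\|P-Q\|\leq8s$.

The isometry $x'=Vx$ has range projection $Q$. It follows that $\theta:e\mapsto x'^\ast ex'$ is a unital *-morphism from $C^\ast(1,\rho'_1,\ldots,\rho'_m)\subseteq M_N$ to $\A$. Let $\F$ be its range. For each $j$:
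\begin{equation*}
\begin{split}
\|v_j-\theta(\rho'_j)\|&\leq\|v_j-x^\ast\rho_jx\|+\|x^\ast\rho_jx-x'^\ast\rho_jx'\|+\|\rho_j-\rho'_j\|\\
&\leq\gamma+16s+17s\leq34s.
\end{split}
\end{equation*}
This is the desired estimate.
\end{proof}

\section{AF Algebras and the Rate of Finite Dimensional Approximation}

Combining the last two sections, we show that linear approximation of a Lipschitz ball implies approximation by subalgebras, with a polynomial loss.

\begin{theorem}\label{main-thm}
Let $(\A,\Lip)$ be a {\Lqcms}. For all $n\geq1$, we have:
\begin{equation}\label{main-eq}
\awidth_{n^2}\leq550\,n^6\,\width_n^{1/14}.
\end{equation}
Moreover, if $\A$ is not AF, then there exists $c>0$ such that:
\begin{enumerate}
\item $\width_n\geq cn^{-63}$ for all $n\geq1$, and so the lower metric dimension of $(\A,\Lip)$ is at least $\frac1{63}$,
\item every finite dimensional {\Lqcms} $(\B,\Lip_\B)$ satisfies:
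\begin{equation*}
\prop((\A,\Lip),(\B,\Lip_\B))\geq\frac{c}{6(\dim\B)^{64}}.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w>0$, and let $W$ be a subspace of dimension at most $n$ such that every element of $\Ball$ is within $w$ of $W$. We claim that for any $a_1,\ldots,a_m\in\Ball$, there is a unital C*-subalgebra $\F$ of dimension at most $n^2$ with:
\begin{equation}\label{finite-set-eq}
\max_j\dist(a_j,\F)\leq272\sqrt m\,n^{9/2}w^{1/14}=272\sqrt m\,\left(n^{63}w\right)^{1/14}.
\end{equation}
If $8\sqrt n\,w^{1/7}>1$, then the right-hand side exceeds $1$ and $\F=\C1$ suffices. We thus assume $8\sqrt n\,w^{1/7}\leq1$. Then $w<1$, so $W\neq\{0\}$, and we may decrease $n$ so that $n=\dim W$.

Let $v_j=a_j/2$, and let $k$ be the power of $2$ with $\frac12w^{-2/7}<k\leq w^{-2/7}$. By Lemma (\ref{word-lemma}), all products of $k$ factors $e^{\pm iv_j}$ are within $\delta$ of $W$, where:
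\begin{equation*}
\delta=2k^3w\leq2w^{1/7}\leq\frac{1}{4\sqrt n}.
\end{equation*}
Also $\sqrt{2m/k}\leq2\sqrt m\,w^{1/7}$. By Proposition (\ref{intertwiner-prop}), the hypothesis of Theorem (\ref{subalgebra-thm}) holds with $N=n$, $r=1$ and $\gamma=16n^{3/2}\sqrt m\,w^{1/7}$. We obtain $\F$ such that:
\begin{equation*}
\dist(v_j,\F)\leq34\left(16n^9m\,w^{1/7}\right)^{1/2}=136\sqrt m\,n^{9/2}w^{1/14}
\end{equation*}
for all $j$, which proves (\ref{finite-set-eq}).

We now prove (\ref{main-eq}). Since $\awidth_{n^2}\leq1$, we may assume $\width_n<1$ and take $w\in(\width_n,1)$. For each $a\in\Ball$, choose $z_a\in W$ with $\|a-z_a\|\leq w$. Applying Lemma (\ref{basis-lemma}) to these vectors gives $a_1,\ldots,a_m\in\Ball$, with $m\leq n$, such that each $a\in\Ball$ is within $(1+2n)w$ of some $\sum_jc_ja_j$ with $|c_j|\leq2$. For $\F$ as in (\ref{finite-set-eq}), we get:
\begin{equation*}
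\sup_{a\in\Ball}\dist(a,\F)\leq3nw+544\,n^6w^{1/14}\leq550\,n^6w^{1/14}.
\end{equation*}
Letting $w$ decrease to $\width_n$ proves (\ref{main-eq}).

Last, let $c=\inf_{n\geq1}n^{63}\width_n$. If $c=0$, then (\ref{finite-set-eq}) shows that every finite subset of $\Ball$ is arbitrarily close to finite dimensional C*-subalgebras, so $\A$ is AF by Bratteli's criterion. Thus $c>0$ when $\A$ is not AF. We then have $D(\delta)\geq(c/\delta)^{1/63}$ for all $\delta>0$, which proves Assertion (1). Assertion (2) follows from Assertion (1) and Proposition (\ref{width-prop}).
\end{proof}

Theorem (\ref{subalgebra-thm}) also applies to completely positive approximations, whose size is measured by the following quantity.

\begin{definition}[\cite{Voiculescu95}]
Let $F$ be a finite subset of a unital C*-algebra $\A$ and let $\delta>0$. The \emph{approximation rank} $\rcp(F,\delta)$ is the least $N$ for which there exist unital completely positive maps $\varphi:\A\to M_N$ and $\psi:M_N\to\A$ with $\|\psi(\varphi(a))-a\|<\delta$ for all $a\in F$. It is infinite if there are no such maps.
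\end{definition}

We end with our characterization of AF algebras.

\begin{theorem}\label{AF-thm}
For a unital separable C*-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ is AF,
\item $\A$ has a Leibniz Lip-norm of metric dimension zero,
\item $\A$ has a Leibniz Lip-norm of lower metric dimension less than $\frac1{63}$,
\item $\A$ has a Leibniz Lip-norm $\Lip$ such that:
\begin{equation*}
\inf_{(\B,\Lip_\B)}(\dim\B)^{64}\,\prop((\A,\Lip),(\B,\Lip_\B))=0,
\end{equation*}
where $(\B,\Lip_\B)$ ranges over the finite dimensional {\Lqcms s},
\item $\A$ is generated by a sequence $(v_j)_{j\geq1}$ of self-adjoint contractions such that, for all $m\geq1$:
\begin{equation*}
\inf_{\delta>0}\delta\cdot\rcp\left(\{v_1,v_1^2,\ldots,v_m,v_m^2\},\delta\right)^{15}=0.
\end{equation*}
\end{enumerate}
Moreover, in the closure for $\prop$ of the finite dimensional {\Lqcms s}, the spaces whose C*-algebra is AF contain a dense $G_\delta$ set.
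\end{theorem}

\begin{proof}
Assertion (2) implies Assertion (3), and each of Assertions (3) and (4) implies Assertion (1) by Theorem (\ref{main-thm}).

Assume Assertion (5). Fix $m$, and let $\varphi$ and $\psi$ realize a finite rank $N$ for $\{v_1,v_1^2,\ldots,v_m,v_m^2\}$ and some $\delta>0$. The Choi matrix $[\psi(e_{ab})]_{a,b}$, where the $e_{ab}$ are the matrix units of $M_N$, is positive. We may thus write $\psi(e_{ab})=\sum_{c=1}^Nz_{ca}^\ast z_{cb}$ with $z_{ca}\in\A$. The column $x\in M_{N^2,1}(\A)$ whose entry of index $(a,c)$ is $z_{ca}$ is then an isometry, and $\psi(e)=x^\ast(e\otimes1)x$ for all $e\in M_N$. Let $\rho_j=\varphi(v_j)$. Since $\rho_j^2\leq\varphi(v_j^2)$, we have:
\begin{equation*}
(\rho_jx-xv_j)^\ast(\rho_jx-xv_j)\leq\psi(\varphi(v_j^2))-\psi(\rho_j)v_j-v_j\psi(\rho_j)+v_j^2\leq3\delta.
\end{equation*}
By Theorem (\ref{subalgebra-thm}), the elements $v_1,\ldots,v_m$ are within $34(3m\delta N^{15})^{1/4}$ of a finite dimensional C*-subalgebra. This number can be made arbitrarily small, so Assertion (1) holds.

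Conversely, assume that $\A$ is the closure of an increasing union of finite dimensional unital C*-subalgebras $\C1=\A_0\subseteq\A_1\subseteq\cdots$, and let $n_k=\dim\A_k$. Assertion (5) holds for generators taken in $\bigcup_k\A_k$, since conditional expectations onto the algebras $\A_k$ bound the rank independently of $\delta$.

To prove Assertions (2) and (4), we use the Lip-norms of \cite{Aguilar16}. Let $\beta_0=1$ and $\beta_k=2^{-n_{k+1}}\beta_{k-1}$ for $k\geq1$, and set:
\begin{equation*}
\Lip(a)=\sup_{k\geq0}\frac{\dist(a,\A_k)}{\beta_k}\quad\text{for }a\in\sa{\A}.
\end{equation*}
Rieffel proved in \cite{Rieffel11} that $\dist(ab,\F)\leq\|a\|\dist(b,\F)+\|b\|\dist(a,\F)$ for every unital C*-subalgebra $\F$. Hence $\Lip$ satisfies the Leibniz inequalities. It is lower semi-continuous, is finite on each $\sa{\A_k}$, and vanishes exactly on $\R1$. Modulo scalars, its unit ball is bounded and lies within $\beta_k$ of $\A_k$ for every $k$, so it is totally bounded. Thus $\Lip$ is a Leibniz Lip-norm. If $k\geq2$ and $\beta_k<\delta\leq\beta_{k-1}$, then $D(\delta)\leq n_k\leq\log_2(1/\delta)$. This proves Assertion (2).

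Now fix $k\geq1$ and let $t=\beta_k/\beta_{k-1}$, so that $\beta_k\leq t$. On $\sa{\A\oplus\A_k}$, consider the seminorm:
\begin{equation}\label{tunnel-eq}
(a,b)\longmapsto\max\left\{\Lip(a),\Lip(b),\frac{\|a-b\|}{2t}\right\}.
\end{equation}
It is lower semi-continuous and Leibniz, and it is a Lip-norm by Rieffel's criterion. Taking $a=b$ shows that its quotient on $\A_k$ is the restriction of $\Lip$. Let $a\in\sa{\A}$ with $\Lip(a)\leq1$. After subtracting a scalar, we may assume $\|a\|\leq1$. Choose $b_0\in\sa{\A_k}$ with $\|a-b_0\|\leq\beta_k$. Then $\|b_0\|$ and $\Lip(b_0)$ are at most $1+t$, so $b=b_0/(1+t)$ satisfies $\Lip(b)\leq1$ and $\|a-b\|\leq2t$. The quotient of (\ref{tunnel-eq}) on $\A$ is therefore $\Lip$, and we have a tunnel.

In this tunnel, each state of $\A$ is within $2t$ of its restriction to $\A_k$, and each state of $\A_k$ is such a restriction. By convexity, the extent is at most $2t$. Hence:
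\begin{equation*}
\prop((\A,\Lip),(\A_k,\Lip))\leq2^{1-n_k}.
\end{equation*}
This proves Assertion (4) when $\A$ is infinite dimensional. Otherwise, we take $\B=\A$.

Finally, the closure $\mathcal K$ of the finite dimensional spaces is complete by \cite{Latremoliere14}. For each integer $p\geq1$, let $\mathcal U_p$ be the union, over all finite dimensional $(\B,\Lip_\B)$, of the open balls of $\mathcal K$ with center $(\B,\Lip_\B)$ and radius $p^{-1}(\dim\B)^{-64}$. Each $\mathcal U_p$ is open and dense, so $\bigcap_p\mathcal U_p$ is a dense $G_\delta$ set by Baire's theorem. All its elements satisfy Assertion (4), and thus have AF C*-algebras.
\end{proof}

The Leibniz inequality cannot be omitted from these results. The Lip-norm $f\mapsto\sum_{p\neq0}e^{|p|}|\widehat f(p)|$ on the continuous functions on the circle is lower semi-continuous and has metric dimension zero. The usual Lipschitz seminorm on the circle is Leibniz and has metric dimension $1$ \cite[Proposition 3.9]{Kerr03}. The largest constant which can replace $\frac1{63}$ in Theorem (\ref{AF-thm}) therefore lies in $[\frac1{63},1]$, and we leave its value open.

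\end{document}
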